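\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stm}[1]{\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\hd}[1]{\vspace{4mm}\noindent\textsc{#1}}
\newcommand{\F}{{}_2F_1}

\begin{document}

\title{A short proof of the Letac--Piccioni theorem\\ on random continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letac and Piccioni (2012) attached a random continued fraction to each infinite
path in certain finite graphs and found that its law is beta-hypergeometric.
Their proof uses Mellin transforms, Thomae's transformation of ${}_3F_2(1)$,
Klein's count of the zeros of $\F$ and a convergence test for continued
fractions. We prove the same theorem, for all five parameters and all paths,
without these four tools. A single telescoping sum gives both the law and the
one sign condition that has to be checked, and convergence comes from an
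elementary inequality. The same formulas show that the existence of the laws
along the path need not be assumed.
\end{abstract}

\section{Introduction}
Write $\mathbb{N}=\{0,1,2,\ldots\}$ and $(t)_k=t(t+1)\cdots(t+k-1)$. Given
$v=(a,b,p,q,r)\in\mathbb{R}^5$ with $r\notin-\mathbb{N}$, put for $0<x<1$
$$\F(p,q;r;x)=\sum_{k=0}^{\infty}\frac{(p)_k(q)_k}{k!\,(r)_k}\,x^k,\qquad
h(v;x)=x^{a-1}(1-x)^{b-1}\,\F(p,q;r;x).$$
Throughout, the letter $c$ stands for
$$c=r+b-p-q.$$
Let $P$ be the set of those $v$ for which $a,b,c>0$ and $h(v;\cdot)$ is
positive on $(0,1)$. For $v\in P$ this function is integrable (Lemma 2.1), and
normalizing it gives the density of the beta-hypergeometric law $BH(v)$. For
$s,t>0$, the beta law of the second kind $\beta^{(2)}_{s,t}$ has density
$w^{s-1}(1+w)^{-s-t}/B(s,t)$ on $(0,\infty)$. Finally let
\begin{equation}\label{M}
Mv=(a',b',p',q',r')=(r-a,\ a+b-p,\ c,\ b,\ c+p).
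\end{equation}
These definitions come from Letac and Piccioni (2012), quoted below as LP with
the numbering of the arXiv version. So does the following statement.

\stm{Basic identity:} Suppose that $v\in P$ and $a',b'>0$. For independent
$X\sim BH(v)$ and $W\sim\beta^{(2)}_{b',a'}$, the law of $1/(1+WX)$ is $BH(Mv)$.

\hd{What is to be proved?} The identity can be applied repeatedly, and before
each application one is free to exchange $p$ and $q$. LP record the possible
moves in a finite directed graph. Their main result, Theorem 4.2, concerns an
infinite path which ends at a given vertex. If the $W_n$ are independent and
have the laws carried by its edges, then
$$\cfrac{1}{1+\cfrac{W_1}{1+\cfrac{W_2}{1+\cdots}}}$$
converges almost surely and has the $BH$ law carried by that vertex. We restate
this theorem under the same number in Section 4.

\hd{Earlier proofs.} LP obtain the basic identity by writing two Mellin
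transforms as values of ${}_3F_2$ at $1$ and matching them by a formula of
Thomae (1879). To see that $Mv\in P$ they need $r'>0$. They check this case by
case, from a description of $P$ which they derive from a theorem of Klein
(1890). Convergence of the fraction is quoted from the classical theory.

The subfamily $p=a$, $q=b$, which gives fractions of period one or two, had been
treated by Asci, Letac and Piccioni (2008). Hassairi, Masmoudi and Regaig (2013)
extended it to symmetric matrices, and their Proposition 3.1 and Theorem 3.1 are
the closest precedent that we know for Section 3 below. They compute a density
directly, by means of Euler's integral for $\F$, the rearrangement of a double
series and Gauss's evaluation of $\F$ at $1$. The idea of working with densities
is therefore not ours. It may go back to the 2008 paper, which we know through
the accounts in these two later ones.

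\hd{The present proof.} We expand the conditional density of $1/(1+WX)$ given
$X$ by the binomial theorem. For all five parameters, this turns the basic
identity into a two-term recurrence for certain moments of $X$, and the
recurrence is a telescoping sum. Neither a summation theorem nor an integral
representation of $\F$ is needed. Since the moments are positive, the same
recurrence forces $r'>0$, so we never have to describe $P$. Convergence follows
from the inequality $(1+wy)/(1+wx)\leq y/x$ for $0<x\leq y$. The only
hypergeometric identity that we quote is Euler's formula (\ref{euler}), which is
already needed to state the theorem.

\vspace{4mm}
Section 2 establishes the recurrence and Section 3 deduces the basic identity.
Section 4 completes the proof of the theorem. Section 5 is a complement, not
used in the proof, which removes one of the hypotheses.

\section{Beta-hypergeometric integrals}
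No assumption on the sign of $h$ is made in this section. About the beta
function we use only its symmetry and the rule $B(s+1,t)=\frac{s}{s+t}B(s,t)$.

\subsection{Termwise integration}

\noindent\textbf{Lemma 2.1.} Suppose that $r\notin-\mathbb{N}$ and $a,b,c>0$,
and let
$$u_k=\frac{(p)_k(q)_k}{k!\,(r)_k}\,B(a+k,b).$$
Then $ku_k\to0$, the function $h(v;\cdot)$ is integrable, and
$\int_0^1h(v;x)dx=\sum_{k\geq0}u_k$.

\stm{Proof.} We have
\begin{equation}\label{ratio}
u_{k+1}=\frac{(k+p)(k+q)(k+a)}{(k+1)(k+r)(k+a+b)}\,u_k.
\end{equation}
The fraction equals $1-(1+c)/k+O(k^{-2})$, whence $u_k=O(k^{-1-c})$. Since
$|u_k|$ is the $L^1$ norm of the $k$th term of the series defining $h$, that
series can be integrated term by term. $\square$

\subsection{A recurrence}
When $a=r$, two factors cancel in (\ref{ratio}). So we fix real numbers $p,q$
and $r>0$, and consider
$$m(b)=\int_0^1x^{r-1}(1-x)^{b-1}\,\F(p,q;r;x)\,dx.$$

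\stm{Lemma 2.2.} If $r,b,c>0$, then
\begin{equation}\label{rec}
(c+p)(c+q)\,m(b+1)=bc\,m(b).
\end{equation}

\stm{Proof.} Take $a=r$. Lemma 2.1, applied to $b$ and to $b+1$, gives
$$m(b)=\sum_{k\geq0}u_k,\qquad m(b+1)=b\sum_{k\geq0}\frac{u_k}{k+r+b}.$$
Since $r+b=c+p+q$, we have
$$(k+p)(k+q)=(k-c)(k+r+b)+(c+p)(c+q),$$
so that (\ref{ratio}) reads
$$(k+1)u_{k+1}-ku_k=(c+p)(c+q)\frac{u_k}{k+r+b}-c\,u_k.$$
Sum over $k\geq0$. The left side telescopes to $\lim ku_k=0$, and (\ref{rec})
follows. $\square$

\stm{Remark.} Relation (\ref{rec}) is classical. It is a form of the contiguous
relation that opens Gauss's proof of his summation theorem (see Bailey (1935),
Section 1.3), and the value of $m(b)$ is tabulated in Gradshteyn and Ryzhik
(2007), Section 7.512. We shall not need that value.

\section{The basic identity and its symmetric form}

\noindent\textbf{Theorem 3.1.} Suppose that $v\in P$ and that $a'=r-a$ and
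$b'=a+b-p$ are positive. Then $Mv\in P$. Moreover, for independent $X\sim BH(v)$
and $W\sim\beta^{(2)}_{b',a'}$, the variable $Y=1/(1+WX)$ has law $BH(Mv)$.

\stm{Proof.} Note that $r=a+a'>0$ and $c+q=a'+b'>0$. As $v\in P$, the integrals
$m(b)$ and $m(b+1)$ are positive, so (\ref{rec}) forces $r'=c+p>0$. Thus all
five components of $Mv$ are positive, and hence so is $h(Mv;\cdot)$. Also
$r'+b'-p'-q'=a>0$. Therefore $Mv\in P$.

Adding $1$ to $b$ adds $1$ to $c$, so iteration of (\ref{rec}) gives
\begin{equation}\label{mom}
(c+q)_n\,m(b+n)=\frac{(c)_n(b)_n}{(c+p)_n}\,m(b),\qquad n\in\mathbb{N}.
\end{equation}
Substitute $w=(1-y)/(xy)$ and $|dw|=dy/(xy^2)$ in the law of $W$. Up to the
constant $1/B(b',a')$, the density of $Y$ given $X=x$ is then, for $0<y<1$,
$$\frac{y^{a'-1}(1-y)^{b'-1}\,x^{a'}}{(1-(1-x)y)^{a'+b'}}
=y^{a'-1}(1-y)^{b'-1}\sum_{n\geq0}\frac{(c+q)_n}{n!}\,x^{r-a}(1-x)^n\,y^n.$$
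Multiply by $h(v;x)$ and integrate in $x$, all terms being positive. The density
of $Y$ is proportional to
$$y^{a'-1}(1-y)^{b'-1}\sum_{n\geq0}\frac{(c+q)_n\,m(b+n)}{n!}\,y^n.$$
By (\ref{mom}) the series is $m(b)\,\F(c,b;c+p;y)$, so the whole expression is
$m(b)\,h(Mv;y)$. $\square$

\hd{The $\theta$ coordinates.} It remains to translate Theorem 3.1 into the
notation in which LP state their result. For $\theta\in\mathbb{R}^5$ let
$v(\theta)$ be given by
$$a=\theta_4+\theta_5,\quad b=\theta_1+\theta_3,\quad p=\theta_3+\theta_5,\quad
q=\theta_3+\theta_4,\quad r=\theta_2+\theta_3+\theta_4+\theta_5,$$
so that $c=\theta_1+\theta_2$. (The arXiv version of LP prints
$b=\theta_1+\theta_4$. The inverse formulas given there show this to be a
misprint.) Exchanging $\theta_4$ and $\theta_5$ exchanges $p$ and $q$.
Exchanging $\theta_2$ and $\theta_3$ turns $(b,c,p,q)$ into $(c,b,r-q,r-p)$.
Now Euler's formula (Rainville (1960), page 60) says that for
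$r\notin-\mathbb{N}$ and $0<x<1$
\begin{equation}\label{euler}
\F(p,q;r;x)=(1-x)^{r-p-q}\,\F(r-p,r-q;r;x).
\end{equation}
So neither exchange affects the function $h$ or membership of $P$. Both depend
only on the symbol
$$[\theta]=(\theta_1,\{\theta_2,\theta_3\},\{\theta_4,\theta_5\}),$$
where the braces denote unordered pairs, with repetition allowed. We say that
$v(\theta)$ \textit{represents} $[\theta]$. When $v(\theta)\in P$ we say that
$BH_{[\theta]}=BH(v(\theta))$ \textit{exists}. Substitution in (\ref{M}) gives
\begin{equation}\label{perm}
a'=\theta_2+\theta_3,\qquad b'=\theta_1+\theta_4,\qquad
Mv(\theta)=v(\theta_4,\theta_5,\theta_1,\theta_3,\theta_2).
\end{equation}

\section{The law of the random continued fraction}

\subsection{The three graphs of Letac and Piccioni}
Fix $\theta\in\mathbb{R}^5$ and let $\tau$ run through the vectors obtained by
permuting its components. The finite directed graph $G_{\theta}$ has the symbols
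$[\tau]$ as vertices, and its edges are
$$\xi=(\tau_1,\{\tau_2,\tau_3\},\{\tau_4,\tau_5\})\ \longrightarrow\
\xi'=(\tau_4,\{\tau_1,\tau_5\},\{\tau_2,\tau_3\}).$$
Either member of the last pair of $\xi$ can play the part of $\tau_4$, so at
most two edges leave each vertex. The edge above is \textit{acceptable} when
$\tau_1+\tau_4>0$ and $\tau_2+\tau_3>0$, and it then carries the law
$$\beta^{(\xi,\xi')}=\beta^{(2)}_{\tau_1+\tau_4,\,\tau_2+\tau_3}.$$
Keeping only the acceptable edges gives $G^*_{\theta}$. Its subgraph induced on
the vertices $\xi$ for which $BH_{\xi}$ exists is $G^{**}_{\theta}$.

Write $H_w(x)=1/(1+wx)$. By (\ref{perm}), Theorem 3.1 applied to $v(\tau)$ says
that for each edge $\xi\to\xi'$ of $G^{**}_{\theta}$
\begin{equation}\label{step}
X\sim BH_{\xi}\ \text{ and }\ W\sim\beta^{(\xi,\xi')}\ \text{ independent}
\quad\Longrightarrow\quad H_W(X)\sim BH_{\xi'}.
\end{equation}

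\subsection{Convergence along an infinite path}

\noindent\textbf{Lemma 4.1.} For any positive numbers $w_1,w_2,\ldots$, the
compact intervals
$$I_n=H_{w_1}\circ\cdots\circ H_{w_n}([0,1])$$
decrease with $n$, and $I_n$ has length at most $\min(w_1,\ldots,w_n)$.

\stm{Proof.} The intervals decrease because $H_w([0,1])=[1/(1+w),1]$ is
contained in $[0,1]$. Call $y/x$ the ratio of an interval $[x,y]\subset(0,1]$.
Then $H_{w_n}([0,1])$ has ratio $1+w_n$, and no $H_w$ increases ratios, since
$$\frac{H_w(x)}{H_w(y)}=\frac{1+wy}{1+wx}\leq\frac{y}{x}.$$
Hence $I_n=[x,y]$ with $y-x\leq xw_n\leq w_n$. As $I_n\subset I_j$ for
$j\leq n$, the bound follows. $\square$

\vspace{4mm}
We can now prove the main theorem of LP.

\stm{Theorem 4.2.} Consider any infinite path
$$\cdots\to\xi_n\to\xi_{n-1}\to\cdots\to\xi_1\to\xi_0$$
of $G^{**}_{\theta}$. Take independent variables
$W_n\sim\beta^{(\xi_n,\xi_{n-1})}$, $n\geq1$, and put
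$Z_n=H_{W_1}\circ\cdots\circ H_{W_n}$. With probability one, $Z_n(x)$ converges,
uniformly in $x\geq0$, to a limit $Z$ which does not depend on $x$. The law of
$Z$ is $BH_{\xi_0}$.

\stm{Proof.} There are finitely many edges, so infinitely many of the $W_n$ have
one and the same law. This law charges every interval $(0,\varepsilon)$, hence
$\inf_nW_n=0$ almost surely. By Lemma 4.1 the intervals $I_n=Z_n([0,1])$ then
shrink to a single point $Z$. Since $Z_{n+1}(x)\in I_n$ for all $x\geq0$, the
convergence is proved.

For each $n$ let $X_n\sim BH_{\xi_n}$ be independent of the sequence $(W_j)$.
Using (\ref{step}) with $W_n,W_{n-1},\ldots,W_1$ in turn shows that $Z_n(X_n)$
has law $BH_{\xi_0}$. But $Z_n(X_n)\in I_n$, so $Z_n(X_n)\to Z$ almost surely,
and $Z$ has this law too. $\square$

\hd{Comments and an example.} The second paragraph of this proof is the backward
iteration argument of Letac (1986), which LP use as well. The inequality in
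Lemma 4.1 is the simplest case of the fact that nonnegative matrices do not
expand Hilbert's projective metric (see Birkhoff (1957)).

If every $\theta_i$ equals $1/2$, the graph is a single loop, $v=(1,1,1,1,2)$,
and the $W_n$ have density $(1+w)^{-2}$. Here
$$m(b)=\int_0^1(1-x)^{b-1}\log\frac{1}{1-x}\,dx=\frac{1}{b^2},$$
and (\ref{rec}) reads $(b+1)^2m(b+1)=b^2m(b)$. The last series in the proof of
Theorem 3.1 is $\sum_{n\geq0}y^n/(n+1)$. We recover the introductory example of
LP, in which $Z$ has density $\frac{6}{\pi^2y}\log\frac{1}{1-y}$.

\section{Paths and positivity}
To apply Theorem 4.2 it seems that one must first decide which of the laws
$BH_{\xi}$ exist, and this would bring back the zeros of $\F$. In fact it is
enough that the laws of the $W_n$ be defined.

\stm{Proposition 5.1.} If $\xi_4\to\xi_3\to\xi_2\to\xi_1\to\xi_0$ is a path of
$G^*_{\theta}$, with repeated vertices allowed, then $BH_{\xi_0}$ exists.
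Consequently Theorem 4.2 remains true with $G^*_{\theta}$ in place of
$G^{**}_{\theta}$.

\stm{Proof.} Start with any representative of $\xi_4$. By (\ref{perm}), a
representative of each following vertex is obtained by applying $M$, after
exchanging $p$ and $q$ if necessary. At each step $a',b'>0$, because the edge is
acceptable. With $c'=r'+b'-p'-q'$, formula (\ref{M}) gives
$$c'=a,\qquad (p',q')=(c,b),\qquad r'=c+p.$$
So $a$ and $b$ are positive from $\xi_3$ on, $c$ from $\xi_2$ on, $p$ and $q$
from $\xi_1$ on, and $r$ is positive at $\xi_0$. The series $\F$ attached to
$\xi_0$ thus has positive coefficients, and the representative of $\xi_0$ lies
in $P$. In a path which is infinite to the left, every vertex is preceded by
four edges, so the whole path lies in $G^{**}_{\theta}$. $\square$

\stm{Remark.} In particular $G^*_{\theta}$ and $G^{**}_{\theta}$ have the same
cycles. This is one of the conclusions of Theorem 5.1 of LP, where it is reached
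by examining the possible neighbours of a vertex. The assertion about infinite
paths could also be deduced from that theorem together with their Theorem 3.2.

\section{References}

\noindent\textsc{Asci, C., Letac, G. and Piccioni, M.} (2008)
`Beta-hypergeometric distributions and random continued fractions',
\textit{Statist. Probab. Lett.} \textbf{78}, 1711--1721.

\hd{Bailey, W. N.} (1935) \textit{Generalized Hypergeometric Series},
Cambridge University Press, Cambridge.

\hd{Birkhoff, G.} (1957) `Extensions of Jentzsch's theorem',
\textit{Trans. Amer. Math. Soc.} \textbf{85}, 219--227.

\hd{Gradshteyn, I. S. and Ryzhik, I. M.} (2007) \textit{Table of Integrals,
Series, and Products}, seventh edition, Academic Press, Amsterdam.

\hd{Hassairi, A., Masmoudi, M. and Regaig, O.} (2013) `Beta-hypergeometric
probability distribution on symmetric matrices', arXiv:1302.3514.

\hd{Klein, F.} (1890) `Ueber die Nullstellen der hypergeometrischen Reihe',
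\textit{Math. Ann.} \textbf{37}, 573--590.

\hd{Letac, G.} (1986) `A contraction principle for certain Markov chains and its
applications', \textit{Contemp. Math.} \textbf{50}, 263--273.

\hd{Letac, G. and Piccioni, M.} (2012) `Random continued fractions with
beta-hypergeometric distribution', \textit{Ann. Probab.} \textbf{40},
1105--1134; arXiv:1004.1192 (2010).

\hd{Rainville, E. D.} (1960) \textit{Special Functions}, Macmillan, New York.

\hd{Thomae, J.} (1879) `Ueber die Functionen, welche durch Reihen von der Form
dargestellt werden \ldots', \textit{J. Reine Angew. Math.} \textbf{87}, 26--73.

\end{document}
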